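\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathscr H^1}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\be}{\mathbf e}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unilateral gradient flow of the Mumford-Shah functional]{The unilateral gradient flow of the planar Mumford-Shah functional and Griffith's criterion}
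\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $L^2$-gradient flows of the Mumford-Shah functional in the plane under the constraint that cracks cannot heal. They are curves of maximal slope for the unilateral slope of Dal Maso and Toader, in which every $SBV$ function is a competitor. They exist for all times, for every displacement of finite energy and every Lipschitz crack with smooth tips. They solve the heat equation with the Neumann condition on the growing crack, and satisfy an exact energy balance. The main step shows that finiteness of the slope amounts to Griffith's criterion, the critical case included. The flow does not select the crack path, and it may fail to exist when the initial crack is only a continuum of finite length. Below Griffith's threshold, it is the limit of the unilateral gradient flows of the Ambrosio-Tortorelli functional, with convergence of the energies.
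\end{abstract}

\maketitle

\section{Introduction}

In the variational approach to brittle fracture of {\sc Francfort \& Marigo} \cite{FM}, an antiplane displacement $u$ of a body $\Om\subset\RR^2$ with a crack $\G$ is assigned an energy of {\sc Mumford-Shah} type \cite{MS},
\begin{equation}\label{MS}
\E(u,\G):=\frac12\int_{\Om}|\nabla u|^2\,dx+\HH(\G)+\frac\beta2\int_\Om(u-g)^2\,dx\,,
\end{equation}
and cracks are not allowed to heal. Most existence results minimize such an energy globally at each time, which lets the crack jump across energy barriers. The steepest descent in $L^2(\Om)$ is the simplest evolution that only sees the energy locally. Formally, it is the heat equation
\begin{equation}\label{heat}
\partial_tu=\Delta u-\beta(u-g)\quad\text{in }\Om\setminus\G(t)\,,\qquad \partial_\nu u=0\quad\text{on }\partial\Om\cup\G(t)\,,
\end{equation}
coupled with {\sc Griffith}'s law. Near a crack tip, the singular part of $u$ is $\frac{2K}{\sqrt\pi}|x|^{1/2}\sin(\theta/2)$, and $K^2$ is the energy released per unit of new length. Griffith's law requires that $K^2\le1$, and that the released energy be exactly the length created:
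\begin{equation}\label{balance}
\E(u(t),\G(t))+\int_0^t\|\partial_tu\|^2_{L^2(\Om)}\,d\tau=\E(u_0,\G_0)\,.
\end{equation}

Several attempts have been made to turn this picture into a gradient flow. Minimizing movements of the Mumford-Shah functional were studied by {\sc Ambrosio \& Braides} \cite{AB} and by {\sc Chambolle \& Doveri} \cite{CD}. They satisfy a weak heat equation and an energy inequality, and \eqref{heat} is obtained in \cite{CD} when all competing cracks are planar continua. The flow is understood in dimension one \cite{Go}, and for short times when the data are smooth on both sides of a closed hypersurface \cite{Mo}. No crack propagates in either case.

{\sc Babadjian \& Millot} \cite{BM} constructed the unilateral gradient flow of the {\sc Ambrosio-Tortorelli} approximation \cite{AT} of \eqref{MS}. In the sharp interface limit they found a weak heat equation, an increasing family of cracks, and the inequality $\le$ in \eqref{balance}. They left open the Neumann condition on the crack, the convergence of the energies, and the optimality of this inequality. More recent results on that approximation deal with a fixed regularization length, as in \cite{Ra}, or with critical points \cite{BMR,BRR}. None of the weak formulations above forces a crack to grow: the heat flow in $\Om\setminus\G_0$ satisfies them however large $K$ becomes.

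A stronger notion is that of curve of maximal slope \cite{AGS}. With this aim {\sc Dal Maso \& Toader} \cite{DMT} introduced the unilateral slope
\begin{equation}\label{slope}
|\partial\E|(u,\G):=\limsup_{v\to u\text{ in }L^2(\Om)}\frac{\big(\E(u,\G)-\E(v,\G\cup J_v)\big)^+}{\|v-u\|_{L^2(\Om)}}\,,
\end{equation}
where no restriction is placed on the jump set $J_v$. They computed it for smooth $u$, which excludes the singularity of a tip. They also showed that it is not lower semicontinuous, so that the abstract existence theory does not apply. Curves of maximal slope were obtained in \cite{BM} for the regularized functional. For $\E$ itself, to our knowledge, no such curve with a growing crack was known.

\vskip3pt

This article settles the existence problem for planar cracks which are {\it regular}, that is, Lipschitz with finitely many smooth tips (Definition \ref{defreg}). Corners, junctions and contacts with $\partial\Om$ are allowed. Our first result (Theorem \ref{thmslope}) identifies the slope. It is finite if and only if $\Delta u\in L^2(\Om)$, the Neumann condition holds, and $|K|\le1$ at every tip. In that case
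$$|\partial\E|(u,\G)=\|\Delta u-\beta(u-g)\|_{L^2(\Om)}\,.$$
Away from the tips, the proof follows the idea of \cite{CGP} that weak singularities cannot pay for a small crack. At a tip we start from the theorem of {\sc Bonnet \& David} \cite{BD} on the minimality of the cracktip. The difficulty is the case $|K|=1$, which is the one that occurs during growth. A new crack of length $\ell$ may then cost nothing at first order, and the regular part of $u$ contributes a term of order $\ell^{3/2}$ of either sign. This is also the size of $\|v-u\|_{L^2(\Om)}$ for a perturbation localized at scale $\ell$. We show that a competitor which is nearly optimal in the Bonnet-David inequality cannot be so localized.

The main result (Theorem \ref{thmflow}) states that from every regular crack $\G_0$ and every $u_0\in H^1(\Om\setminus\G_0)$ starts a global curve of maximal unilateral slope, which satisfies \eqref{heat}, $|K|\le1$, and \eqref{balance} at every time. By the first result, stability along one smooth continuation of each tip implies stability against all competitors. We may therefore run an Euler scheme along fixed continuations, as is done for quasi-static models in \cite{KMZ,TZ}. Unlike in those papers, no viscosity acts on the tips, whose positions are a priori only monotone in time. The energy balance comes from an estimate on pairs of stable states (Proposition \ref{twopoint}), which replaces the chain rule.

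Two negative results delimit this theorem. The continuations are arbitrary, so there is a continuum of flows as soon as the crack has to grow (Theorem \ref{nonuniq}). Maximal slope thus encodes Griffith's criterion, but does not determine the path. Moreover, there are compact connected cracks of finite length from which no curve of maximal slope starts (Theorem \ref{nonexist}).

Finally we return to the questions of \cite{BM}. For initial data of finite slope, we answer them positively up to the first time at which some $|K|$ reaches $1$ (Theorem \ref{thmAT}), and hence for all times when there is no initial crack. We do not identify the limit of the Ambrosio-Tortorelli flows, or of the unconstrained scheme of \cite{CD}, after that time. All our results are two-dimensional.

\vskip3pt

Section \ref{sec2} collects the definitions and the known results we use. The slope is computed in Section \ref{sec3}, and the flow is constructed in Section \ref{sec4}. Section \ref{sec5} contains the negative results, and Section \ref{sec6} the Ambrosio-Tortorelli limit. An elliptic regularity lemma is proved in the appendix.

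\section{Preliminaries}\label{sec2}

\noindent{\bf\itshape Notations.} We fix a bounded Lipschitz open set $\Om\subset\RR^2$, $\beta>0$ and $g\in L^\infty(\Om)$. We write $\|\cdot\|$ for the $L^2$-norm, $\|\cdot\|_E$ for the norm of $L^2(E)$, and $|E|$ for the area of $E$. Inclusions between cracks are understood up to $\HH$-negligible sets. The space $SBV^2(\Om)$ consists of the functions $v\in SBV(\Om)\cap L^2(\Om)$ with $\nabla v\in L^2$ and $\HH(J_v)<\infty$. By Ambrosio's theorem \cite[Theorem 4.36]{AFP},
\begin{equation}\label{ambrosio}
\|w_n\|\to0\ \text{ and }\ \sup_n\big(\|\nabla w_n\|+\HH(J_{w_n})\big)<\infty\quad\Longrightarrow\quad\nabla w_n\wto0\text{ in }L^2\,.
\end{equation}
The elements of $AC^2([0,T);L^2(\Om))$ are the primitives $u$ of maps $u'\in L^2(0,T;L^2(\Om))$.

\vskip8pt

\noindent{\bf\itshape Curves of maximal unilateral slope.} The energy \eqref{MS} is defined for $u\in SBV^2(\Om)$ and Borel sets $\G\subset\Om$ of finite length containing $J_u$. We write $\E(u,\G)=\B(u)+\HH(\G)$. In \eqref{slope}, $v$ ranges over $SBV^2(\Om)$. The following definition is the counterpart for $\E$ of the one in \cite[Section 6]{BM}.

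\begin{definition}\label{defcms}
A {\it curve of maximal unilateral slope} on $[0,T)$ starting from $(u_0,\G_0)$ is a family of pairs $(u(t),\G(t))$ in the domain of $\E$, equal to $(u_0,\G_0)$ at $t=0$, with the following properties. The map $u$ belongs to $AC^2([0,T);L^2(\Om))$, the sets $\G(t)$ are non-decreasing, and there is a non-increasing function $\lambda$ with $\lambda(0)=\E(u_0,\G_0)$ such that, for a.e. $t$,
$$\lambda(t)=\E(u(t),\G(t))\,,\qquad\lambda'(t)\le-\frac12\|u'(t)\|^2-\frac12|\partial\E|^2(u(t),\G(t))\,.$$
\end{definition}

\noindent{\bf\itshape Regular cracks.}

\begin{definition}\label{defreg}
A relatively closed set $\G\subset\Om$ of finite length is a {\it regular crack} if there are points $a_1,\dots,a_m\in\Om$ ($m\ge0$), called tips, such that
\begin{itemize}
\item[(i)] near $a_j$, the set $\G$ is an embedded $C^\infty$ arc with endpoint $a_j$;
\item[(ii)] every other point of $\overline\Om$ has an open neighborhood $O$ such that $(O\cap\Om)\setminus\G$ is a finite union of disjoint bounded Lipschitz domains.
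\end{itemize}
\end{definition}

A slit neighborhood of a tip is sent onto a half-disc by flattening the arc and halving the polar angle. This diffeomorphism and its inverse have bounded differentials. Hence $H^1(\Om\setminus\G)=\{v\in SBV^2(\Om):J_v\subset\G\}$, and this space embeds compactly in $L^q(\Om)$ for every $q<\infty$. We denote by $D(\G)$ the domain of the Neumann Laplacian: $u\in D(\G)$ if $u\in H^1(\Om\setminus\G)$ and there is $\Delta u\in L^2(\Om)$ such that
$$\int_\Om(\nabla u\cdot\nabla\phi+\phi\,\Delta u)\,dx=0\quad\text{for all }\phi\in H^1(\Om\setminus\G)\,.$$
We then set $\|u\|_D:=\|u\|+\|\Delta u\|$, which also controls $\|\nabla u\|$, and $f_u:=\Delta u-\beta(u-g)$.

A {\it system of paths of length $L>0$} for $\G$ consists of pairwise disjoint embedded $C^\infty$ curves $\gamma_j:[-3r_0,L+3r_0]\to\Om$, parametrized by arc length, such that $\gamma_j(0)=a_j$, and $\gamma_j(\tau)\in\G$ if and only if $\tau\le0$. Such systems exist for every $L$. For $s\in[0,L]^m$ we define the regular crack
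$$\G[s]:=\G\cup\bigcup_j\gamma_j([0,s_j])\,.$$
Inequalities between vectors are meant componentwise. After decreasing $r_0$, the normal coordinates $\Phi_j(x):=\gamma_j(x_1)+x_2\gamma_j'(x_1)^\perp$ are diffeomorphisms from $[-2r_0,L+2r_0]\times[-2r_0,2r_0]$ onto disjoint subsets of $\Om$, which meet $\G$ only along $\gamma_j$. The matrix $D\Phi_j$ is within $C|x_2|$ of a rotation. In these coordinates the Dirichlet integral has the matrix $A_j={\rm diag}(1/J_j,J_j)$, where $J_j=\det D\Phi_j=1+O(|x_2|)$. We set $Q:=(-r_0,L+r_0)\times(-r_0,r_0)$.

\vskip8pt

\noindent{\bf\itshape The cracktip and the stress intensity factors.} Let $S:=(-\infty,0]\times\{0\}$ and, with the polar angle $\theta\in(-\pi,\pi)$,
$$U(x):=\frac2{\sqrt\pi}\,|x|^{1/2}\sin\frac\theta2\,,\qquad U_\tau:=U(\cdot-\tau\be_1)\,,\qquad S_\tau:=S+\tau\be_1\,.$$
The next lemma gathers classical facts, see \cite{Gr,LT}. We derive the form we need in the appendix.

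\begin{lemma}\label{reg}
Let $s\in[0,L]^m$ and $u\in D(\G[s])$. There are unique numbers $K_j=K_j(u)$ such that $p_j:=u\circ\Phi_j-K_jU_{s_j}\in H^2(Q\setminus S_{s_j})$. Moreover:
\begin{itemize}
\item[(i)] Setting $\sigma_j:=A_j\nabla(u\circ\Phi_j)-K_j\nabla U_{s_j}$, we have, with $C$ independent of $s$ and $u$,
$$|K_j|+\|p_j\|_{H^2(Q\setminus S_{s_j})}+\|\sigma_j\|_{H^1(Q\setminus S_{s_j})}\le C\|u\|_D\,.$$
\item[(ii)] If $s=0$, then $|\nabla u|\le C\|u\|_D\sum_j|x-a_j|^{-1/2}+\psi_u$ with $\|\psi_u\|_{L^4(\Om)}\le C\|u\|_D$.
\item[(iii)] Let $X$ be the push-forward by $\Phi_j$ of $\chi\be_1$, where $\chi\in C_c^\infty(Q)$ equals $1$ near $s_j\be_1$. Then
\begin{equation}\label{irwin}
K_j^2=\int_\Om\Big(\nabla u\cdot DX\nabla u-\frac12|\nabla u|^2\dv X+\Delta u\;X\cdot\nabla u\Big)dx\,.
\end{equation}
\end{itemize}
\end{lemma}

The number $K_j$ is the coefficient of the leading singularity of $u$ at the $j$-th tip, so it does not depend on the paths. If $s_j<L$, let $u_h$ be the function $u$ transported by the flow of $X$ during a small time $h>0$. Since $X$ is tangent to $\gamma_j$, we have $J_{u_h}\subset\G[s+h\be_j]$ and $(u_h-u)/h\to-X\cdot\nabla u$ in $L^2(\Om)$. A change of variables and \eqref{irwin} give
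\begin{equation}\label{inner}
\E(u_h,\G[s+h\be_j])-\E(u,\G[s])=h\Big(1-K_j^2+\int_\Om f_u\,X\cdot\nabla u\,dx\Big)+o(h)\,.
\end{equation}

Bonnet and David \cite{BD} proved that $(U,S)$ minimizes $\frac12\int|\nabla v|^2+\HH(\G)$ under compactly supported perturbations; see \cite{DDF} for a recent short proof. We only use the following consequence.

\begin{theorem}[Bonnet-David]\label{BD}
For every $z\in SBV^2(\RR^2)$ with compact support,
$$\Big|\int\nabla U\cdot\nabla z\,dx\Big|\le\frac12\|\nabla z\|^2+\HH(J_z\setminus S)\,.$$
\end{theorem}

It follows by comparing $U$ with $U\pm z$. The competitors of \cite{BD} have closed cracks, and their topological constraint is void because $\RR^2\setminus S$ is connected. To pass to $SBV$ competitors, one truncates $z$, approximates $U\pm z$ by \cite{CT}, and glues the approximations to $U$ across a thin annulus on which $z=0$.

\section{The unilateral slope and Griffith's criterion}\label{sec3}

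In this section we prove the following characterization.

\begin{theorem}\label{thmslope}
Let $\G$ be a regular crack and $u\in H^1(\Om\setminus\G)$. Then $|\partial\E|(u,\G)<\infty$ if and only if $u\in D(\G)$ and $|K_j(u)|\le1$ for every $j$. In that case $|\partial\E|(u,\G)=\|f_u\|$.
\end{theorem}

We fix $\G$ and a system of paths. For $w\in SBV^2(\Om)$ we set
\begin{gather*}
\ell(w):=\HH(J_w\setminus\G)\,,\qquad e(w):=\frac12\|\nabla w\|^2+\ell(w)\,,\\
\|w\|_*:=\|w\|+\|\nabla w\|\,,\qquad\mu(w):=\min\{\|w\|,\ell(w)\|w\|_{L^\infty}\}\,,
\end{gather*}
with $\mu(w)=\|w\|$ if $w$ is unbounded. A field $\sigma\in L^2(\Om;\RR^2)$ with $\dv\sigma\in L^2(\Om)$ is called {\it admissible} if the linear form
$$\LL_\sigma(w):=\int_\Om(\sigma\cdot\nabla w+w\dv\sigma)\,dx$$
vanishes on $H^1(\Om\setminus\G)$. This form is the work of $\sigma$ on the opening of the new crack. If $\zeta$ is smooth, then $\zeta\sigma$ is admissible too, and $\LL_{\zeta\sigma}(w)=\LL_\sigma(\zeta w)$. For $u\in D(\G)$ the field $\nabla u$ is admissible, and
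\begin{equation}\label{expand}
\E(u+w,\G\cup J_w)-\E(u,\G)=e(w)+\LL_{\nabla u}(w)-\int_\Om f_uw\,dx+\frac\beta2\|w\|^2\,.
\end{equation}
We write $e^S$ and $\LL^S$ for the same objects relative to the crack $S$.

\subsection{Perturbations with a small jump set}

\begin{lemma}\label{small}
There are $\ell_0\in(0,1)$ and $C$, depending on $\Om$ and $\G$, with the following property. If $\ell:=\ell(w)\le\ell_0$, there is a set $E$ with $|E|\le C\ell^2$ such that, for every admissible $\sigma$,
$$|\LL_\sigma(w)|\le C\|\sigma\|_E\|w\|_*+C\|\dv\sigma\|_E\big(\mu(w)+\ell^{9/10}\|w\|_*\big)\,.$$
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 4.1]{CCS}. If $O\subset\RR^2$ is a bounded Lipschitz domain and $W\in SBV^2(O;\RR^2)$, there is $V\in H^1(O;\RR^2)$ such that $|\{V\ne W\}|\le C\HH(J_W)^2$ and $\|\nabla V+\nabla V^T\|\le C\|\nabla W\|$. Take $W=(w,0)$. By Korn's inequality, $\nabla V$ is within $C\|\nabla w\|$ of a constant skew-symmetric matrix in $L^2(O)$. If the jump set is short, then $V=W$, and so $\nabla V_2=0$, on half of $O$. The matrix is therefore $O(\|\nabla w\|)$, and Poincar\'e's inequality gives $\|V_1\|_{H^1(O)}\le C\|w\|_*$. This scalar statement carries over from a half-disc to a slit neighborhood of a tip.

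A partition of unity now yields $\tilde w\in H^1(\Om\setminus\G)$ with $\|\tilde w\|_*\le C\|w\|_*$, equal to $w$ outside a set $E$ of area at most $C\ell^2$. We have $\LL_\sigma(w)=\LL_\sigma(w-\tilde w)$, and the integrand vanishes a.e. outside $E$. It remains to note that $\|w\|_E\le C\mu(w)$ and $\|\tilde w\|_E\le|E|^{9/20}\|\tilde w\|_{L^{20}}\le C\ell^{9/10}\|w\|_*$.
\end{proof}

From now on $r>0$ is so small that $B_{2r}(a_j)\subset\Phi_j(B_{r_0/2})$ for all $j$, and $\chi_0\in C_c^\infty(B_{r_0})$ equals $1$ on $B_{r_0/2}$. Since $S\cap B_{r_0}$ is a regular crack in $B_{r_0}$, Lemma \ref{small} also applies to $\LL^S$ in that disc, after decreasing $\ell_0$.

\begin{lemma}\label{work}
Let $u\in D(\G)$. There is a non-decreasing function $\omega\le C\|u\|_D$ with $\omega(0^+)=0$ such that the following holds whenever $\ell:=\ell(w)\le\ell_0$.
\begin{itemize}
\item[(a)] $|\LL_{\nabla u}(w)|\le C\|u\|_D\sqrt\ell\,\|w\|_*+\omega(\ell)\mu(w)$.
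\item[(b)] If $w=0$ in every $B_r(a_j)$, then
$$|\LL_{\nabla u}(w)|\le\Big(\omega(\ell)+C\|u\|_D\frac{\sqrt\ell}r\Big)\big(\sqrt\ell\,\|w\|_*+\mu(w)\big)\,.$$
\item[(c)] If $w=0$ outside $B_{2r}(a_j)$ and $z:=w\circ\Phi_j$, then $|e^S(z)-e(w)|\le Cr\,e(w)$ and
$$\Big|\LL_{\nabla u}(w)-K_j\int\nabla U\cdot\nabla z\,dx\Big|\le C\|u\|_D\,\ell^{9/10}\|w\|_*+\omega(\ell)\mu(w)\,.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $|E|\le C\ell^2$. The quantities $\|\Delta u\|_E$ and $\|\psi_u\|_{L^4(E)}$ are at most $C\|u\|_D$ and tend to $0$ with $\ell$, uniformly in $E$. We absorb them in $\omega$. Since $\int_E|x|^{-1}dx\le C|E|^{1/2}$, Lemma \ref{reg}(ii) gives $\|\nabla u\|_E\le C\|u\|_D\sqrt\ell$, and (a) follows from Lemma \ref{small}.

For (b) we replace $\nabla u$ by $\sigma=\zeta\nabla u$, where $\zeta=0$ in the discs $B_{r/2}(a_j)$, $\zeta=1$ outside the discs $B_r(a_j)$, and $|\nabla\zeta|\le C/r$. Then
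$$\|\sigma\|_E\le C\|u\|_D\,\ell r^{-1/2}+C\sqrt\ell\,\|\psi_u\|_{L^4(E)}\,,\qquad\|\dv\sigma\|_E\le\|\Delta u\|_E+C\|u\|_D\sqrt\ell/r\,.$$

The first claim of (c) holds because $D\Phi_j$ is within $Cr$ of a rotation on the support of $z$. By a change of variables, the difference in the second claim equals $\LL^S_{\chi_0\sigma_j}(z)$. The field $\chi_0\sigma_j$ is admissible in the slit disc. It belongs to $L^{20}$ by Lemma \ref{reg}(i), so that $\|\sigma_j\|_E\le C\|u\|_D\ell^{9/10}$, and $\dv\sigma_j=J_j\,(\Delta u)\circ\Phi_j$. We conclude again by Lemma \ref{small}.
\end{proof}

A general perturbation is reduced to cases (b) and (c) by De Giorgi's slicing argument.

\begin{lemma}\label{split}
For $w\in SBV^2(\Om)$ and any integer $n\ge1$ we can write $w=w_0+w_1+\dots+w_m$, where $w_0=0$ in every $B_r(a_j)$, $w_j=0$ outside $B_{2r}(a_j)$ for $j\ge1$, $|w_j|\le|w|$, $\ell(w_j)\le\ell(w)$, and
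$$\sum_{j=0}^me(w_j)\le e(w)+C\Big(\frac{e(w)}n+\frac{n\|w\|^2}{r^2}\Big)\,.$$
\end{lemma}

\begin{proof}
The $n$ sets $\bigcup_j\{r(1+\frac in)<|x-a_j|<r(1+\frac{i+1}n)\}$, $0\le i<n$, are disjoint. One of them carries at most a fraction $1/n$ of the measure $(|\nabla w|^2+n^2r^{-2}w^2)\,dx+\HH|_{J_w\setminus\G}$. Multiply $w$ by a partition of unity which is locally constant outside this set, with gradients bounded by $Cn/r$.
\end{proof}

\subsection{Proof of Theorem \ref{thmslope}}

\noindent{\it Step 1. Necessity.} Let the slope be finite. As in \cite{DMT}, the competitors $u+h\phi$ with $\phi\in H^1(\Om\setminus\G)$ show that $u\in D(\G)$ and $\|f_u\|\le|\partial\E|(u,\G)$. The competitors $u_h$ of \eqref{inner} then give
$$K_j^2-1\le2\,|\partial\E|(u,\G)\,\|X\cdot\nabla u\|\,.$$
Shrinking the support of $X$ while keeping $X$ bounded, we get $K_j^2\le1$.

\vskip3pt

\noindent{\it Step 2.} Conversely, let $u\in D(\G)$ satisfy $|K_j|\le1$, and write $\LL=\LL_{\nabla u}$. Assume by contradiction that $|\partial\E|(u,\G)>\|f_u\|$. By \eqref{expand} there are $\eta>0$ and a sequence of functions $w\ne0$, whose index we omit, such that $\|w\|\to0$ and
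\begin{equation}\label{contra}
e(w)+\LL(w)\le-\eta\|w\|\,.
\end{equation}
Constants may now depend on $u$ and $\eta$. By \eqref{contra}, $e:=e(w)$ is bounded. Hence $\LL(w)\to0$ by \eqref{ambrosio}, and $e\to0$. Lemma \ref{work}(a) and \eqref{contra} give $\eta\|w\|\le Ce+o(\|w\|)$, so that
$$\|w\|\le Ce\,.$$

\noindent{\it Step 3. Localization.} We apply Lemma \ref{split} with $r:=e^{2/5}$ and $n:=\lceil r\sqrt e/\|w\|\rceil$. This gives
$$\sum_je(w_j)\le e+C\Big(\frac{\sqrt e\,\|w\|}r+\frac{\|w\|^2}{r^2}\Big)=e+o(\|w\|)\,.$$
In particular $\|w_j\|_*\le C\sqrt e$. Since $\sqrt e/r\to0$, Lemma \ref{work}(b) yields
$$e(w_0)+\LL(w_0)\ge\frac12e(w_0)-o(\|w\|)\,.$$
For $j\ge1$ and compactly supported $z\in SBV^2(\RR^2)$, set
$$\F_j(z):=e^S(z)+K_j\int\nabla U\cdot\nabla z\,dx\,.$$
By Theorem \ref{BD} we have $\F_j\ge0$. With $z_j:=w_j\circ\Phi_j$, Lemma \ref{work}(c) gives
$$e(w_j)+\LL(w_j)\ge\F_j(z_j)-Ce^{7/5}-o(\|w\|)\,.$$
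Summing these inequalities and using \eqref{contra}, we eventually have
\begin{equation}\label{allsmall}
\frac12e(w_0)+\sum_{j\ge1}\F_j(z_j)+\frac\eta2\|w\|\le Ce^{7/5}\,.
\end{equation}
On the other hand $e\le C\sum_{j\ge0}e(w_j)$. If $m=0$ this is already a contradiction. Otherwise there is $j\ge1$ such that $z:=z_j$ satisfies $e^S(z)\ge ce$ for some $c>0$ along a subsequence. By \eqref{allsmall},
\begin{equation}\label{three}
\Big|\int\nabla U\cdot\nabla z\,dx\Big|\ge\frac c2\,e\,,\qquad\F_j(z)\le Ce^{7/5}\,,\qquad\|z\|\le Ce^{7/5}\,.
\end{equation}

\noindent{\it Step 4. The three estimates \eqref{three} are incompatible.} Let $R:=e^{7/10}$ and $\phi:=\zeta(|x|/R)\,U$, where $\zeta$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $\phi$ satisfies the Neumann condition on $S$, and
$$\int\nabla U\cdot\nabla\phi\,dx=0\,,\qquad\|\nabla\phi\|^2\le CR\,,\qquad\|\Delta\phi\|+\|\nabla(U-\phi)\|_{L^\infty}\le CR^{-1/2}\,.$$
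Since $J_\phi\subset S$, for every $h\in\RR$ we have
$$0\le\F_j(z+h\phi)=\F_j(z)+h\int\nabla\phi\cdot\nabla z\,dx+\frac{h^2}2\|\nabla\phi\|^2\,.$$
Therefore
\begin{equation}\label{near}
\Big|\int\nabla\phi\cdot\nabla z\,dx\Big|\le C\sqrt{R\,\F_j(z)}\le Ce^{21/20}\,.
\end{equation}
Next, $\sigma:=\chi_0\nabla(U-\phi)$ is admissible in the slit disc, with $\|\sigma\|_{L^\infty}+\|\dv\sigma\|\le CR^{-1/2}$. Lemma \ref{small} and \eqref{three} give
\begin{equation}\label{far}
\Big|\int\nabla(U-\phi)\cdot\nabla z\,dx\Big|=\Big|\LL^S_\sigma(z)+\int z\Delta\phi\,dx\Big|\le\frac C{\sqrt R}\big(e^{3/2}+\|z\|+e^{7/5}\big)\le Ce^{21/20}\,.
\end{equation}
Adding \eqref{near} and \eqref{far} contradicts the first estimate in \eqref{three}, since $e\to0$. \qed

\section{Existence of curves of maximal unilateral slope}\label{sec4}

We now state the main result.

\begin{theorem}\label{thmflow}
Let $\G_0$ be a regular crack and $u_0\in H^1(\Om\setminus\G_0)$. Then there is a curve of maximal unilateral slope $(u,\G)$ on $[0,\infty)$ starting from $(u_0,\G_0)$, with the following properties.
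\begin{itemize}
\item[(i)] Each $\G(t)$ is a regular crack, and for a.e. $t$ we have $u(t)\in D(\G(t))$,
$$u'(t)=\Delta u(t)-\beta(u(t)-g)\,,\qquad|K_j(u(t))|\le1\,,\qquad|\partial\E|(u(t),\G(t))=\|u'(t)\|\,.$$
\item[(ii)] The energy balance \eqref{balance} holds for every $t\ge0$, and $t\mapsto\nabla u(t)$ is continuous in $L^2$.
\end{itemize}
Given any system of paths of length $L>\B(u_0)$, the curve can be chosen with $\G(t)=\G_0[s(t)]$ for a continuous non-decreasing map $s:[0,\infty)\to[0,L)^m$.
\end{theorem}

We first obtain the equation, Griffith's inequality and one half of the energy balance from an implicit Euler scheme. We then show that the energy is absolutely continuous in time, and deduce the other half from Theorem \ref{thmslope}.

The system of paths is fixed throughout the section. Let $V:=H^1(\Om\setminus\G_0[(L,\dots,L)])$. For $s\in(-r_0,L]^m$, let $V_s$ be the closed subspace of the functions of $V$ whose jump vanishes a.e. on every $\gamma_j((s_j,L))$. Thus $V_s=H^1(\Om\setminus\G_0[s])$ when $s\ge0$. We denote by $X_j$ a field as in Lemma \ref{reg}(iii) with $\chi=1$ near $[0,L]\times\{0\}$. Transport by the flows of the $X_j$ shows that $\bigcup_{\tau<s}V_\tau$ is dense in $V_s$ for every $s\ge0$.

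\subsection{The discrete scheme and its limit}

Let $\delta>0$ and $(u^0,s^0):=(u_0,0)$. For $i\ge1$, let $(u^i,s^i)$ minimize
$$\E(v,\G_0[s])+\frac1{2\delta}\|v-u^{i-1}\|^2\qquad\text{among }s\in[0,L]^m\,,\ s\ge s^{i-1}\,,\ v\in V_s\,.$$
Minimizers exist, because the constraint $v\in V_s$ is closed under convergence of $s$ and weak convergence of $v$ in $V$. Set $f^i:=(u^i-u^{i-1})/\delta$ and $\lambda^i:=\E(u^i,\G_0[s^i])$. Comparison with the previous step gives
\begin{equation}\label{basic}
\lambda^i+\frac\delta2\|f^i\|^2\le\lambda^{i-1}\,.
\end{equation}
In particular $s^i_j\le\B(u_0)<L$. Outer variations and \eqref{inner} then yield, for $i\ge1$,
\begin{equation}\label{EL}
u^i\in D(\G_0[s^i])\,,\qquad f_{u^i}=f^i\,,\qquad|K_j(u^i)|\le1\,.
\end{equation}

Let $u_\delta,s_\delta,f_\delta,\lambda_\delta$ take the values $u^i,s^i,f^i,\lambda^i$ on $((i-1)\delta,i\delta]$. By \eqref{basic}, the compactness of $V\subset L^2(\Om)$, and the theorems of Ascoli and Helly, there is a sequence $\delta\to0$ along which, for every $t\ge0$,
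$$u_\delta(t)\wto u(t)\ \text{in }V\,,\qquad s_\delta(t)\to s(t)\,,\qquad\lambda_\delta(t)\to\lambda(t)\,.$$
Here $u\in AC^2([0,\infty);L^2(\Om))$ is bounded and weakly continuous in $V$, $u(t)\in V_{s(t)}$, and $f_\delta\wto u'$ in $L^2(0,\infty;L^2(\Om))$. We set $\G(t):=\G_0[s(t)]$.

\begin{lemma}\label{limit}
Property {\rm(i)} of Theorem \ref{thmflow} holds, and $\lambda(t)=\E(u(t),\G(t))$ for a.e. $t$. Moreover,
\begin{equation}\label{upper}
\lambda(t_2)+\int_{t_1}^{t_2}\|u'\|^2\,dt\le\lambda(t_1)\qquad\text{for }0\le t_1<t_2\,.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1.} If $\tau$ is rational and $s(t_0)>\tau$, then $V_\tau\subset V_{s_\delta(t)}$ for all $t\ge t_0$ once $\delta$ is small. Passing to the limit in \eqref{EL}, we get, for a.e. $t\ge t_0$,
$$\int_\Om\big(u'\phi+\nabla u\cdot\nabla\phi+\beta(u-g)\phi\big)\,dx=0\qquad\text{for all }\phi\in V_\tau\,.$$
By density, $u(t)\in D(\G(t))$ and $f_{u(t)}=u'(t)$ for a.e. $t$.

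We test the discrete equation with $u_\delta$ and the limit equation with $u$. Since $u_\delta\to u$ strongly in $L^2(0,T;L^2(\Om))$, this shows that $\int_0^T\|\nabla u_\delta\|^2dt\to\int_0^T\|\nabla u\|^2dt$ for every $T$. Hence $\nabla u_\delta\to\nabla u$ strongly in $L^2(0,T;L^2)$, which identifies $\lambda(t)$ for a.e. $t$. As $\Delta u_\delta\wto\Delta u$, formula \eqref{irwin} with $X=X_j$ shows that $K_j(u_\delta)^2\wto K_j(u)^2$ in $L^1(0,T)$. Thus $|K_j(u(t))|\le1$ a.e., and Theorem \ref{thmslope} gives the value of the slope.

\vskip3pt

\noindent{\it Step 2.} To prove \eqref{upper} we follow \cite{CD,BM}. Let $\phi\in C_c^\infty((t_1,t_2)\times\Om)$ and $\phi^i:=\phi(i\delta,\cdot)$, so that $\phi^1=0$ for small $\delta$. Using the competitor $(u^{i-1}+\delta\phi^i,s^{i-1})$ and \eqref{EL} at step $i-1$, we find
$$\lambda^i+\frac\delta2\|f^i\|^2\le\lambda^{i-1}+\delta\int_\Om\Big(\frac12(\phi^i)^2-f^{i-1}\phi^i\Big)dx+C_\phi\delta^2\,.$$
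Summing and letting $\delta\to0$ gives
$$\lambda(t_2)+\frac12\int_{t_1}^{t_2}\|u'\|^2dt\le\lambda(t_1)+\int_{t_1}^{t_2}\!\!\int_\Om\Big(\frac12\phi^2-u'\phi\Big)dx\,dt\,.$$
It suffices to let $\phi\to u'$ in $L^2$.
\end{proof}

Lemma \ref{limit} already shows that $(u,\G)$ is a curve of maximal unilateral slope. It remains to rule out a loss of energy on a negligible set of times.

\subsection{An estimate on pairs of stable states}

\begin{proposition}\label{twopoint}
Let $s\le\tilde s$ in $[0,L]^m$, and let $v\in D(\G_0[s])$ and $\tilde v\in D(\G_0[\tilde s])$ have all their stress intensity factors in $[-1,1]$. Set $w:=\tilde v-v$ and $N:=1+\|v\|_D+\|\tilde v\|_D$. Then
\begin{gather}
\|\nabla w\|^2\le C\|w\|^{2/3}+CN\|w\|\,,\label{interp}\\
\E(v,\G_0[s])-\E(\tilde v,\G_0[\tilde s])\le CN\|w\|\,,\label{twoslope}
\end{gather}
where $C$ depends only on $\Om$, $\beta$, $g$, $\G_0$ and the paths.
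\end{proposition}

\begin{proof}
We may assume that $w\ne0$. We write $Y:=\|\nabla w\|$, $\ell_j:=\tilde s_j-s_j$ and $\ell:=\sum_j\ell_j$. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\vskip3pt

\noindent{\it Step 1. Proof of \eqref{interp}.} Let $\xi\in C_c^\infty(\bigcup_j\Phi_j(Q);[0,1])$ equal $1$ near the arcs $\gamma_j([0,L])$. Then $(1-\xi)w\in V_s$ is a test function for both $v$ and $\tilde v$, so that
$$\int_\Om(1-\xi)|\nabla w|^2dx=\int_\Om w\big(\nabla\xi\cdot\nabla w-(1-\xi)(\Delta\tilde v-\Delta v)\big)dx\le CN\|w\|\,.$$
On each rectangle $Q^\pm:=Q\cap\{\pm x_2>0\}$, the function $w\circ\Phi_j$ is the sum of $K_j(\tilde v)U_{\tilde s_j}-K_j(v)U_{s_j}$ and of a function of norm at most $CN$ in $H^2$. For $0<R\le1$, we split each translate of $U$ according to $U=\zeta(|x|/R)U+(1-\zeta(|x|/R))U$. This gives $w\circ\Phi_j=b+q$, where on $Q^\pm$
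$$\|b\|\le CR^{3/2}\,,\qquad\|\nabla b\|^2\le CR\,,\qquad\|q\|_{H^2}\le C(N+R^{-1/2})\,.$$
Since $\|\nabla q\|^2\le C\|q\|\,\|q\|_{H^2}$ on a rectangle, we obtain
$$Y^2\le CR+C\big(\|w\|+R^{3/2}\big)\big(N+R^{-1/2}\big)\,.$$
The choice $R=\min\{1,\|w\|^{2/3}\}$ yields \eqref{interp}.

\vskip3pt

\noindent{\it Step 2. Reduction of \eqref{twoslope}.} As $w\in V_{\tilde s}$, we have $\frac12\|\nabla v\|^2-\frac12\|\nabla\tilde v\|^2=\frac12Y^2+\int_\Om w\Delta\tilde v\,dx$. It is therefore enough to prove that
\begin{equation}\label{goal}
\tfrac12Y^2\le\ell+CN\|w\|\,.
\end{equation}
If the term $C\|w\|^{2/3}$ in \eqref{interp} is at most $\ell$, we are done. So we may assume that $\ell^{3/2}\le C\|w\|$. Let $c_0\in(0,1)$ be a small constant. If $\|w\|\ge c_0$ or $N^2\ell\ge c_0$, then $\|w\|^{-1/3}\le CN$, and \eqref{goal} again follows from \eqref{interp}. We are left with the case
\begin{equation}\label{case}
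\ell^{3/2}\le C\|w\|\,,\qquad\|w\|\le c_0\,,\qquad N^2\ell\le c_0\,.
\end{equation}

\noindent{\it Step 3.} The equation of $\tilde v$ gives
$$Y^2=\int_\Om w(\Delta v-\Delta\tilde v)\,dx-\LL_{\nabla v}(w)\,.$$
Let $r:=(\ell+\|w\|)^{1/2}$. For small $c_0$ we have $2\ell\le r\le r_0/4$. Set $z_j:=\zeta(|x-s_j\be_1|/r)\,w\circ\Phi_j$. Since $w-\sum_jz_j\circ\Phi_j^{-1}\in V_s$, we have
$$\LL_{\nabla v}(w)=\sum_j\Big(K_j(v)\int\nabla U_{s_j}\cdot\nabla z_j\,dx+\int(\sigma_j\cdot\nabla z_j+z_j\dv\sigma_j)\,dx\Big)\,,$$
where $\sigma_j$ is associated with $v$ by Lemma \ref{reg}. By Theorem \ref{BD}, the first term is at most $\frac12\|\nabla z_j\|^2+\ell_j$ in absolute value.

The second term equals $-\int_{I_j}[z_j]\,\sigma_j\cdot\be_2\,dx_1$, where $I_j:=(s_j,\tilde s_j)\times\{0\}$ and $[z_j]$ is the jump of $z_j$. The trace of $\sigma_j\cdot\be_2$ vanishes on the left of $I_j$, and $[z_j]$ vanishes on its right. The trace and Poincar\'e inequalities on a half-disc of radius $2\ell_j$ thus give
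$$\|\sigma_j\cdot\be_2\|_{L^2(I_j)}\le C\sqrt\ell\,N\,,\qquad\|[z_j]\|_{L^2(I_j)}\le C\sqrt\ell\,Y\,.$$
Collecting these estimates, we arrive at
\begin{equation}\label{Y}
Y^2\le\ell+\frac12(1+Cr)\Big(Y+\frac{C\|w\|}r\Big)^2+CN\ell Y+N\|w\|\,.
\end{equation}
Because $\|w\|^2/r^2\le\|w\|$ and $N\ell\le\sqrt\ell$, for small $c_0$ this first implies $Y^2\le C(\ell+N\|w\|)$. By \eqref{case} we have $r\ell\le r^3\le C\|w\|$ and $N^2\ell^2\le N\ell^{3/2}\le CN\|w\|$. Consequently,
$$rY^2\le CN\|w\|\,,\qquad\frac{Y\|w\|}r\le CN\|w\|\,,\qquad N\ell Y\le C\big(N\ell^{3/2}+N^2\ell^2+N\|w\|\big)\le CN\|w\|\,.$$
Inserting these bounds in \eqref{Y} gives \eqref{goal}.
\end{proof}

\subsection{The energy balance}

\begin{proof}[End of the proof of Theorem \ref{thmflow}]
Call a time $t$ {\it good} if property (i) holds at $t$ and $\lambda(t)=\E(u(t),\G(t))$. The function $N(t):=1+\|u(t)\|_D$ belongs to $L^2(0,T)$ for every $T$.

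\vskip3pt

\noindent{\it Step 1.} By \eqref{twoslope}, for every $h>0$ and a.e. $t$,
$$0\le\frac{\lambda(t)-\lambda(t+h)}h\le C\big(N(t)+N(t+h)\big)\frac1h\int_t^{t+h}\|u'\|\,d\tau\,.$$
The right-hand side converges in $L^1(0,T)$ as $h\to0$. Hence the monotone function $\lambda$ is locally absolutely continuous on $(0,\infty)$. For $\tau>t$ we have $\G(t)\cup J_{u(\tau)}\subset\G(\tau)$. Letting $\tau\downarrow t$ through good times in the definition of the slope, we get
$$-\lambda'(t)\le|\partial\E|(u(t),\G(t))\,\|u'(t)\|=\|u'(t)\|^2\qquad\text{for a.e. }t\,.$$
Together with \eqref{upper}, this gives $\lambda'=-\|u'\|^2$ a.e. Since $\liminf_{t\to0}\B(u(t))\ge\B(u_0)$ and $\lambda\le\lambda(0)$, we also have $s(0^+)=0$ and $\lambda(0^+)=\lambda(0)$. Therefore $\lambda(t)+\int_0^t\|u'\|^2d\tau=\E(u_0,\G_0)$ for every $t$.

\vskip3pt

\noindent{\it Step 2.} We show that $s$ is continuous at any $t>0$. Choose good times $t_h^-\in(t-h,t)$ and $t_h^+\in(t,t+h)$ with $hN(t_h^\pm)^2\le\int_{t-h}^{t+h}N^2d\tau$. Since $\|u(t_h^+)-u(t_h^-)\|\le C\sqrt h$, estimate \eqref{interp} shows that $\nabla u(t_h^+)-\nabla u(t_h^-)\to0$ in $L^2$. Thus $\B(u(t_h^+))-\B(u(t_h^-))\to0$. As $\lambda$ is continuous, $s$ does not jump at $t$.

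\vskip3pt

\noindent{\it Step 3.} The function $b(t):=\lambda(t)-\HH(\G(t))$ is now continuous, and equal to $\B(u(t))$ at good times. By lower semicontinuity, $\B(u(t))\le b(t)$ for every $t$. If $\tau>t$ is good, then $u(t)\in V_{s(\tau)}$, and the convexity of $\B$ gives
$$\B(u(t))\ge b(\tau)+\int_\Om u'(\tau)\big(u(\tau)-u(t)\big)dx\,.$$
The integral of the last term over $\tau\in(t,t+h)$ is $\frac12\|u(t+h)-u(t)\|^2\ge0$. Averaging and letting $h\to0$, we obtain $\B(u(t))=b(t)$ for every $t$. This proves \eqref{balance}. Finally, the continuity of $\B(u(t))$ and the weak continuity of $u$ in $V$ imply the strong continuity of $\nabla u$.
\end{proof}

\section{Failure of uniqueness and of existence}\label{sec5}

\subsection{The slope does not select the path}

Given a regular crack $\G_0$ and $u_0\in H^1(\Om\setminus\G_0)$, we denote by $\bar u$ the solution of \eqref{heat} on the fixed domain $\Om\setminus\G_0$ with $\bar u(0)=u_0$. By the spectral theorem, $\bar u\in C^\infty((0,\infty);D(\G_0))$, and $(\bar u,\G_0)$ satisfies \eqref{balance}.

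\begin{theorem}\label{nonuniq}
Assume that $|K_j(\bar u(t))|>1$ for some $j$ and some $t>0$. Then the crack grows along every curve given by Theorem \ref{thmflow}, and there is a continuum of such curves with pairwise distinct displacements.
\end{theorem}

\begin{proof}
Let $(u,\G)$ be one of these curves, and suppose that $J_{u(t)}\subset\G_0$ for all $t$. Then $u=\bar u$ by uniqueness for the heat equation, and \eqref{balance} forces $s\equiv0$. This contradicts $|K_j(u)|\le1$ a.e., because $t\mapsto K_j(\bar u(t))$ is continuous. So $J_{u(t)}\setminus\G_0$ has positive length at some time.

It follows that two systems of paths which are disjoint outside $\G_0$ produce different displacements. A continuum of such systems is given by the images under the maps $\Phi_j$ of the graphs $x_2=\alpha\psi(x_1)$. Here $\alpha$ is small, and $\psi$ is smooth, zero for $x_1\le0$ and positive for $x_1>0$.
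\end{proof}

\subsection{A crack from which no flow starts}

The next result shows that some assumption on $\G_0$ is needed in Theorem \ref{thmflow}. The example is of the classical rooms-and-passages type.

\begin{theorem}\label{nonexist}
There are $g\in L^\infty(\Om)$, a compact connected set $\G_0\subset\Om$ of finite length and a bounded $u_0\in H^1(\Om\setminus\G_0)$ such that no curve of maximal unilateral slope starts from $(u_0,\G_0)$, on any time interval.
\end{theorem}

\begin{proof}
{\it Step 1. An unstable cell.} For small $r$, let $P_r$ be the open polygon formed by the passage $[-r^2,r^2]\times(0,r^4)$ and the two squares $\{r^2<\pm x_1<r^2+r,\ 0<x_2<r\}$. Let $g:={\rm sign}\,x_1$ on $P_r$. Let $u_r$ minimize $\B$ in $H^1(P_r)$, and let $q_r$ be the minimum value. Then $|u_r|\le1$ and $q_r\le Cr^2$.

We claim that $q_r\ge cr^2$. The averages of $u_r$ on the two squares are within $C\sqrt{q_r}/r$ of $\pm1$. By the $L^4$ trace inequality and scaling, each of them is within $Cr^{-3/4}\sqrt{q_r}$ of the average on the adjacent end of the passage. The averages on the two ends differ by at most $C\sqrt{q_r}/r$. Hence $2\le C\sqrt{q_r}/r$, as claimed.

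For $w\in SBV^2(P_r)$, set $\mathcal G_r(w):=\B(u_r+w)+\HH(J_w)-q_r\ge-q_r$. Let $\phi:=g\,(1-|x_1|/r^2)^+$. Since $\phi-(g-u_r)\in H^1(P_r)$, the derivative of $\B$ at $u_r$ in the direction $\phi$ equals its derivative in the direction $g-u_r$, which is $-2q_r$. For a small fixed $\alpha>0$ and all small $r$, we thus have
\begin{equation}\label{cut}
\mathcal G_r(\alpha\phi)\le-2\alpha q_r+C\alpha^2r^2+r^4\le-c'r^2\,,\qquad\|\alpha\phi\|\le Cr^3\,.
\end{equation}

\noindent{\it Step 2. An energy barrier.} For each $r$ there is $d_r>0$ such that
\begin{equation}\label{barrier}
\mathcal G_r(w)\ge\frac\beta4\|w\|^2\qquad\text{whenever }\|w\|\le d_r\,.
\end{equation}
Indeed, by \eqref{expand} in $P_r$ with the empty crack, $\mathcal G_r(w)=e(w)+\LL_{\nabla u_r}(w)+\frac\beta2\|w\|^2$. Along a sequence $w\to0$ violating \eqref{barrier}, we get $e(w)\to0$ from \eqref{ambrosio}. Since $\nabla u_r\in L^4$ and $\Delta u_r\in L^\infty$, Lemma \ref{small} gives $\LL_{\nabla u_r}(w)=o(e(w)+\|w\|^2)$, a contradiction.

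\vskip3pt

\noindent{\it Step 3. Infinitely many cells.} Choose $r_n\to0$ so fast that
$$\sum_{k>n}q_{r_k}<\frac\beta{16}\,d_{r_n}^2\qquad\text{for every }n\,,$$
and that disjoint translates $P_n\subset\Om$ of the $P_{r_n}$ can be placed with their bases on a closed segment of $\Om$, accumulating at one of its ends. Let $\G_0$ be the union of this segment and of the $\partial P_n$. Define $g$ and $u_0$ on $P_n$ by translating $g$ and $u_{r_n}$, and set $g=u_0=0$ elsewhere. By \eqref{cut}, $|\partial\E|(u_0,\G_0)=\infty$.

Suppose that $(u,\G)$ is a curve of maximal unilateral slope starting from $(u_0,\G_0)$. Let $w_n(t)$ be the restriction of $u(t)-u_0$ to $P_n$. Since the energy does not exceed its initial value, for a.e. $t$ we have
\begin{equation}\label{sum}
\sum_n\mathcal G_{r_n}(w_n(t))+\frac\beta2\|u(t)\|^2_{\Om\setminus\bigcup P_n}\le0\,.
\end{equation}
We claim that $\|w_n(t)\|\le d_{r_n}/2$ for all $n$ and $t$. Assume that this holds for the indices less than $n$, so that the corresponding terms of \eqref{sum} are non-negative. By \eqref{barrier} and the choice of the $r_k$, the set of times at which $d_{r_n}/2<\|w_n(t)\|<d_{r_n}$ is negligible. This set is open, hence empty, and the claim follows from $w_n(0)=0$ and continuity.

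Now \eqref{barrier} and \eqref{sum} give $u\equiv u_0$, and then $\G(t)=\G_0$ for a.e. $t$. The slope is thus infinite at a.e. time, which contradicts Definition \ref{defcms}.
\end{proof}

\section{The Ambrosio-Tortorelli limit below Griffith's threshold}\label{sec6}

For $p\ge2$, $p'=p/(p-1)$ and $0<\eta_\ep=o(\ep)$, we consider, with the normalization of \cite{BM},
\begin{gather*}
\mathcal S_\ep(\rho):=\int_\Om\Big(\frac{\ep^{p-1}}p|\nabla\rho|^p+\frac{(p/2)^{p'}}{p'\ep}|1-\rho|^p\Big)dx\,,\\
\E_\ep(v,\rho):=\frac12\int_\Om(\eta_\ep+\rho^2)|\nabla v|^2dx+\mathcal S_\ep(\rho)+\frac\beta2\|v-g\|^2\,.
\end{gather*}
Let $\G_0$ be a regular crack and $u_0\in D(\G_0)$. We study families $(u_\ep(t),\rho_\ep(t))\in H^1(\Om)\times W^{1,p}(\Om)$ with the following properties.
\begin{itemize}
\item[(H1)] The maps $u_\ep\in AC^2([0,\infty);L^2(\Om))$ are uniformly bounded in $L^\infty$, and solve weakly $u_\ep'=\dv((\eta_\ep+\rho_\ep^2)\nabla u_\ep)-\beta(u_\ep-g)$ with the Neumann condition. For every $t$ we have $0\le\rho_\ep(t)\le\rho_\ep(0)\le1$ and
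$$\E_\ep(u_\ep(t),\rho_\ep(t))+\int_0^t\|u_\ep'\|^2d\tau\le\E_\ep(u_\ep(0),\rho_\ep(0))\,.$$
\item[(H2)] We have $u_\ep(0)\to u_0$ in $L^2(\Om)$ and $\limsup_\ep\E_\ep(u_\ep(0),\rho_\ep(0))\le\E(u_0,\G_0)$. Moreover $\rho_\ep(0)=0$ on $\{\dist(\cdot,\G_0)<h_\ep\}$, where $h_\ep\to0$ and $\eta_\ep/h_\ep\to0$.
\end{itemize}
The flows of \cite{BM} satisfy (H1), and (H2) with $\G_0=\emptyset$. When there is an initial crack, (H2) describes the usual recovery sequence. With $\bar u\in C([0,\infty);D(\G_0))$ as in Section \ref{sec5}, we set
$$T_*:=\inf\big\{t\ge0:\ |K_j(\bar u(t))|\ge1\text{ for some }j\big\}\in[0,\infty]\,.$$
By Theorem \ref{thmslope}, $(\bar u,\G_0)$ is a curve of maximal unilateral slope on $[0,T_*)$.

\begin{theorem}\label{thmAT}
Assume {\rm(H1)} and {\rm(H2)}. Then for every $t<T_*$, as $\ep\to0$,
$$u_\ep(t)\to\bar u(t)\ \text{ and }\ \sqrt{\eta_\ep+\rho_\ep^2(t)}\,\nabla u_\ep(t)\to\nabla\bar u(t)\ \text{ in }L^2\,,\qquad\mathcal S_\ep(\rho_\ep(t))\to\HH(\G_0)\,,$$
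and $u_\ep'\to\bar u'$ in $L^2(0,t;L^2(\Om))$.
\end{theorem}

\subsection{A weak-strong uniqueness property}

We call {\it dissipative solution} a map $u\in AC^2([0,\infty);L^2(\Om))$, bounded in $L^\infty(\Om)$, with $u(0)=u_0$ and $u(t)\in SBV^2(\Om)$, such that
\begin{gather}
\int_\Om\big(u'\phi+\nabla u\cdot\nabla\phi+\beta(u-g)\phi\big)dx=0\quad\text{for a.e. $t$ and all }\phi\in H^1(\Om\setminus\G_0)\,,\label{weak}\\
\E(u(t),\G_0\cup J_{u(t)})+\int_0^t\|u'\|^2d\tau\le\E(u_0,\G_0)\quad\text{for every }t\,.\label{diss}
\end{gather}

\begin{proposition}\label{ws}
Every dissipative solution coincides with $\bar u$ on $[0,T_*)$.
\end{proposition}

\begin{proof}
We use the relative energy method, which goes back to \cite{Da}. If $u=\bar u$ on $[0,t_0]$, then $u(t_0+\cdot)$ is a dissipative solution starting from $\bar u(t_0)$. So it suffices to show that $w:=u-\bar u$ vanishes for small $t$, under the assumption that $|K_j(u_0)|\le\kappa<1$ for all $j$. The function $w$ is bounded for $t\le1$, since $D(\G_0)\subset L^\infty(\Om)$ by Lemma \ref{reg}(ii). We use the notation of Section \ref{sec3} with $\G=\G_0$.

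\vskip3pt

\noindent{\it Step 1.} The function $\bar u'$ solves the homogeneous equation with initial value $f_{u_0}\in L^2(\Om)$. Hence $\|\bar u'(t)\|\le C$, and $t\|\bar u'(t)\|_D\to0$ as $t\to0$. Using $\bar u''=\Delta\bar u'-\beta\bar u'$, and then \eqref{weak} for $u$ and $\bar u$ with $\phi=\bar u'$, we find
$$\int_\Om\bar u''w\,dx=\LL_{\nabla\bar u'}(w)+\int_\Om\bar u'w'\,dx\,.$$
Since $\|w(t)\|\le C\sqrt t$, this identity can be integrated from $0$, and
\begin{equation}\label{I}
I(t):=\int_0^t\LL_{\nabla\bar u'}(w)\,d\tau=\int_\Om\bar u'(t)w(t)\,dx-2\int_0^t\!\!\int_\Om\bar u'w'\,dx\,d\tau=O(\sqrt t)\,.
\end{equation}
We subtract the energy balance of $\bar u$ from \eqref{diss}. By \eqref{expand} and \eqref{I},
\begin{equation}\label{relative}
e(w(t))+\LL_{\nabla\bar u(t)}(w(t))+\int_0^t\|w'\|^2d\tau\le I(t)\,.
\end{equation}
In view of \eqref{ambrosio}, it follows that $y(t):=e(w(t))+\|w(t)\|^2\to0$ as $t\to0$.

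\vskip3pt

\noindent{\it Step 2.} As $w$ is bounded, we have $\mu(w)\le C\ell(w)$. For small $t$, Lemma \ref{work}(a) then gives
\begin{equation}\label{crude}
|\LL_{\nabla v}(w(t))|\le C\|v\|_D\,y(t)\qquad\text{for every }v\in D(\G_0)\,.
\end{equation}
Next we apply Lemma \ref{split} with fixed $r$ and $n$, followed by Lemma \ref{work}(b),(c) and Theorem \ref{BD}. As $t\to0$,
$$|\LL_{\nabla u_0}(w(t))|\le\kappa(1+Cr)\Big(1+\frac Cn\Big)e(w(t))+C_{r,n}\|w(t)\|^2+o(y(t))\,.$$
We choose $r$ and $n$ so that the coefficient of $e(w(t))$ is less than $1$. By \eqref{crude} applied to $\bar u(t)-u_0$, the same bound holds for $\LL_{\nabla\bar u(t)}$. Since $\int_0^t\|w'\|^2d\tau\ge\|w(t)\|^2/t$, inequality \eqref{relative} yields $y(t)\le CI(t)$ for all small $t$.

By \eqref{I}, $M:=\sup_{0<t\le t_1}y(t)/\sqrt t$ is finite for small $t_1$. By \eqref{crude},
$$y(t)\le CM\int_0^t\|\bar u'(\tau)\|_D\sqrt\tau\,d\tau\le2CM\sqrt t\,\sup_{\tau\le t_1}\tau\|\bar u'(\tau)\|_D\qquad\text{for }t\le t_1\,.$$
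If $t_1$ is small enough, this forces $M=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmAT}}

We use the standard compactness result for the Ambrosio-Tortorelli functional, see \cite{AT} and \cite[Section 5]{BM}. Let $v_\ep$ be bounded in $L^\infty(\Om)$, $0\le\rho_\ep\le1$, and $\E_\ep(v_\ep,\rho_\ep)\le C$. Then, along a subsequence, $v_\ep\to v\in SBV^2(\Om)$ and $\rho_\ep\to1$ in $L^2(\Om)$,
\begin{equation}\label{ATc}
\sqrt{\eta_\ep+\rho_\ep^2}\,\nabla v_\ep\wto\nabla v\ \text{ in }L^2\,,\qquad\HH(J_v)\le\liminf_\ep\mathcal S_\ep(\rho_\ep)\,.
\end{equation}
By (H1) and Ascoli's theorem, along a subsequence $u_\ep(t)\to u(t)$ in $L^2(\Om)$ for every $t$, and $u_\ep'\wto u'$.

For a bounded $\phi\in H^1(\Om\setminus\G_0)$, set
$$\phi_\ep:=\phi\,\min\big\{1,\big(2\dist(\cdot,\G_0)/h_\ep-1\big)^+\big\}\in H^1(\Om)\,.$$
The set $\G_0$ lies in finitely many Lipschitz curves, so its $h_\ep$-neighborhood has area at most $Ch_\ep$. Since $\rho_\ep(t)$ vanishes there and $\eta_\ep/h_\ep\to0$, we have $\sqrt{\eta_\ep+\rho_\ep^2(t)}\,\nabla\phi_\ep\to\nabla\phi$ strongly in $L^2$. Testing the equation of $u_\ep$ with $\phi_\ep$ gives \eqref{weak} for bounded $\phi$, and then for all $\phi$ by truncation.

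Applying \eqref{ATc} to $u_\ep(t)+\phi_\ep$, we also get $\HH(J_{u(t)+\phi})\le\liminf_\ep\mathcal S_\ep(\rho_\ep(t))$. Cut-off functions restricted to one of the Lipschitz pieces of Definition \ref{defreg} provide countably many functions $\phi$ whose jump sets cover $\G_0$. The jumps of $u(t)$ and of a generic finite linear combination of them cancel only on a negligible set. Therefore
$$\HH(\G_0\cup J_{u(t)})\le\liminf_\ep\mathcal S_\ep(\rho_\ep(t))\,.$$
Passing to the limit in the energy inequality gives \eqref{diss}, and $u=\bar u$ on $[0,T_*)$ by Proposition \ref{ws}.

Since $(\bar u,\G_0)$ satisfies \eqref{balance}, none of the lower semicontinuity inequalities for the bulk energy, the surface energy and the dissipation can be strict, along any subsequence. All three terms thus converge, and the weak convergences are strong. The limit does not depend on the subsequence. \qed

\begin{remark}
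For $u_0\in D(\G_0)$, the curves constructed in Section \ref{sec4} are dissipative solutions, because truncation shows that the iterates $u^i$ are uniformly bounded. By Theorem \ref{nonuniq}, uniqueness of dissipative solutions fails whenever some $|K_j(\bar u)|$ exceeds $1$. Griffith's constant is therefore the exact threshold in Proposition \ref{ws}.
\end{remark}

\appendix

\section{Proof of Lemma \ref{reg}}

(i) The function $\hat u:=u\circ\Phi_j$ solves $\dv(A_j\nabla\hat u)=J_j\,(\Delta u)\circ\Phi_j$, with zero conormal derivative on $S_{s_j}$. We apply the interior and boundary $H^2$ estimates to $\hat u$ minus a constant on dyadic annuli centered at $s_j\be_1$. They give
$$\big\||x-s_j\be_1|\,D^2\hat u\big\|\le C\|u\|_D$$
on a slit rectangle slightly larger than $Q$. Since $|A_j-I|\le C|x_2|$, the field $(A_j-I)\nabla\hat u$ is bounded in $H^1$ of this slit rectangle by $C\|u\|_D$, and has zero trace on the slit. Hence $\hat u$ solves the Neumann problem for the flat Laplacian, with a right-hand side bounded in $L^2$ by $C\|u\|_D$. The decomposition and the bounds on $K_j$ and $p_j$ are then the classical result for a straight crack \cite[Chapter 2]{Gr}, whose constants are invariant under translation. The number $K_j$ is unique because $U\notin H^2$ near $0$. Finally $\sigma_j=\nabla p_j+(A_j-I)\nabla\hat u$.

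(ii) Near the tips, the claim follows from (i) and $H^1\subset L^4$. Elsewhere, let $\zeta$ be a cut-off function supported in a neighborhood $O$ as in Definition \ref{defreg}. On each Lipschitz piece, $\zeta u$ has its Laplacian in $L^2$, and its normal derivative $u\,\partial_\nu\zeta$ is in $L^2$ of the boundary. By the theorem of Jerison and Kenig \cite{JK}, such a function belongs to $H^{3/2}$, with the corresponding estimate. In the plane, $H^{3/2}\subset W^{1,4}$.

(iii) The integrand in \eqref{irwin} is the divergence of $(X\cdot\nabla u)\nabla u-\frac12|\nabla u|^2X$, a field which is tangent to the crack. We integrate it outside a small disc centered at the tip. The terms containing $p_j$ or the curvature tend to $0$ along a sequence of radii. Since $|\nabla U|^2=1/(\pi|x|)$ and $\partial_1U=-(\pi|x|)^{-1/2}\sin(\theta/2)$, the limit is
$$\frac{K_j^2}\pi\int_{-\pi}^\pi\Big(\frac12\cos\theta+\sin^2\frac\theta2\Big)d\theta=K_j^2\,.\eqno\qed$$

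\end{document}
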